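# Integrability of Hamiltonian systems with gyroscopic coupling: classification of polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar motion under a Kepler term, a gyroscopic term and an additional potential $V$, with both coupling constants fixed and non-zero. For polynomial $V$ of arbitrary degree we find all cases with an additional meromorphic first integral. These are the radial potentials and one quadratic family, due to Raković and Chu. We also treat finite sums of homogeneous potentials of rational degrees. Outside a short range of degrees, such a system is non-integrable as soon as an extreme term does not vanish at the point $(1,\mathrm i)$. The proofs use the nonlinear holonomy of trajectories near infinity in place of variational equations. In particular, they settle the Hénon–Heiles and quartic galactic cases left open by Szumiński and Maciejewski.

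## 1. Motivation and description of the system

The Hill problem, rotating galactic models with a central mass, and the planar hydrogen atom in external fields are all governed by Hamiltonians of the form
$$
H=\tfrac12(p_1^2+p_2^2)+\omega(q_2p_1-q_1p_2)-\frac{\mu}{r}+V(q_1,q_2),\qquad r^2=q_1^2+q_2^2 . \tag{1.1}
$$
Throughout, $\mu$ and $\omega$ are fixed non-zero complex numbers. We call the system *integrable* if it has a first integral which is functionally independent of $H$ and is a complex meromorphic function of $(q_1,q_2,p_1,p_2,r)$ for $r\ne0$. If $V$ has algebraic components, we also allow the integral to depend on them. The configuration space is then the connected Riemann domain on which they and $r$ are holomorphic.

Non-integrability of the Hill problem was proved by Morales-Ruiz, Simó and Simon [3], and a generalised version was studied in [4]. Przybylska and Maciejewski [2] treated a rational homogeneous $V$ of degree $|k|>2$ with $V(1,\mathrm i)\neq0$ or $V(-1,\mathrm i)\ne0$.

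The most general results known to us are those of Szumiński and Maciejewski [1]. They concern a sum $V=V_k+V_m$ of two homogeneous terms and are expressed through the numbers $\lambda_k=V_k(1,\mathrm i)$ and $\lambda_m=V_m(1,\mathrm i)$. For $\lambda_k\lambda_m\ne0$, their main theorem gives arithmetic conditions on $(k,m)$ that are necessary for integrability. Three questions remain.

- Infinitely many pairs satisfy these conditions, for example $(k,k+1)$ with $k$ odd and positive.
- Nothing follows if $\lambda_k=\lambda_m=0$, or if $V$ has more than two components.
- The proofs use the coupling constant metamorphosis, which needs an integral depending meromorphically on $\mu$, and the particular solutions lie on the level corresponding to $\mu=0$. By itself this does not exclude an integral that exists for a single value of $\mu$.

Our main result answers all three for polynomial potentials.

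**Theorem 1.1 (Main).** *Let $\mu\omega\neq0$ and $V\in\mathbb C[q_1,q_2]$. System (1.1) is integrable if and only if*

1. *$V$ is a polynomial in $q_1^2+q_2^2$, or*
2. *$V=\dfrac{\omega^2}{18}(q_1^2+q_2^2)+e_1q_1+e_2q_2+e_0$ for some $e_0,e_1,e_2\in\mathbb C$.*

The integrability of the second family was discovered by Raković and Chu [5]. What is new is that there are no further cases. For rational degrees we prove the following.

**Theorem 1.2.** *Let $\mu\omega\ne0$, and let $V$ be a finite sum of algebraic homogeneous functions of distinct rational degrees, each holomorphic at $(1,\mathrm i)$. Assume that $\lambda_k=V_k(1,\mathrm i)\ne0$, where either*

1. *$k$ is the largest degree, $k>0$ and $k\neq\frac12$, or*
2. *$k$ is the smallest degree and $k<-2$.*

*Then system (1.1) is not integrable.*

Thus, in the setting of the main theorem of [1], integrability forces both degrees into $[-2,\frac12]$. For the pairs in this interval that Theorem 1.2 does not cover, we add nothing to [1].

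The method is as follows. We rescale the complex phase space so that one monomial of $V$ dominates. Loops on a trajectory of the limit system then define symplectic maps close to the identity, and a first integral forces the group of these maps to be metabelian.

The use of complex loops goes back to Ziglin [6]. Vertices of the convex hull of exponents were used by Kozlov and Treshchev [7], and a scaling limit at fixed parameters by Yagasaki [8]. Our criterion rests on Ghys' iterated commutators [9], with an estimate as in [10]. Its algebraic step is a symplectic variant of the theorems of Rebelo and Reis [11] and Ribón [12] on pseudo-solvable groups, and we prove the version we need.

Section 2 constructs the holonomy maps. Section 3 derives the theorems from two lemmas, which are proved in Sections 4 and 5. Section 6 contains applications and Section 7 treats the exceptional potential. The criterion is proved in Appendix A, and a monodromy argument is given in Appendix B.

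## 2. Limit solutions and holonomy maps

Put
$$
z=q_1-\mathrm iq_2,\quad w=q_1+\mathrm iq_2,\quad P=\frac{p_1-\mathrm ip_2+\mathrm i\omega z}{\sqrt2},\quad \tilde P=\frac{p_1+\mathrm ip_2-\mathrm i\omega w}{\sqrt2}.
$$
The level $H=h$ is given by
$$
P\tilde P=\Lambda:=h-V+\tfrac12\omega^2zw+\mu(zw)^{-1/2}.
$$
Since $\dot z=\sqrt2P$, we can take $z$ as the time where $P\neq0$. The trajectories are the characteristics of the form $P\,dw+K\,dz$:
$$
\frac{dw}{dz}=-K_P,\qquad \frac{dP}{dz}=K_w,\qquad K=\frac{\Lambda}{P}+\sqrt2\,\mathrm i\omega w. \tag{2.1}
$$
We use the bracket $\{u,v\}=u_Pv_w-u_wv_P$.

Reversing the momenta changes $\omega$ into $-\omega$ and preserves integrability. In (2.1) this changes only the sign of the last term of $K$. The reflection $(q_2,p_2)\mapsto(-q_2,-p_2)$ also changes the sign of $\omega$, and it exchanges $z$ and $w$.

We expand $V$ in monomials $z^iw^j$. In Theorem 1.2 we have $V_k=z^k\varphi_k(w/z)$, where $\varphi_k$ is holomorphic at $0$ and $\varphi_k(0)=2^{-k}\lambda_k$.

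Fix a monomial $z^{a-1}w^{b-1}$ of $V$ and rational weights $\kappa_1,\kappa_2$. If $V$ is not a polynomial, we require $\kappa_2<\kappa_1$. The *defect* of $z^iw^j$ is
$$
n_{ij}=(a-1-i)\kappa_1+(b-1-j)\kappa_2 .
$$
The chosen monomial is *dominant* if $1$, $zw$, $(zw)^{-1/2}$ and all other monomials of $V$ have positive defect. After multiplying the weights by a positive integer, these defects and $n_{11}/2$ are integers. Only two situations will occur: $b=1$ with $|a|>1$, and $a>b\ge2$ with $V$ polynomial.

Let $abC$ be the coefficient of the dominant monomial in $\Lambda$, and let $\kappa_0=(a\kappa_1+b\kappa_2)/2$. For $\epsilon>0$ substitute
$$
z\to\epsilon^{-\kappa_1}z,\qquad w\to\epsilon^{-\kappa_2}w,\qquad P\to\sqrt C\,\epsilon^{\kappa_2-\kappa_0}P .
$$
The equations keep the form (2.1), now with
$$
K=\frac{ab\,z^{a-1}w^{b-1}-a\eta+\mu_\epsilon(zw)^{-1/2}+\sum c_{ij}\epsilon^{n_{ij}}z^iw^j}{P}+\beta_\epsilon w. \tag{2.2}
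$$
Here $\mu_\epsilon$, $\beta_\epsilon$ and $\eta$ are fixed non-zero multiples of $\epsilon^N$, $\epsilon^{n_{11}/2}$ and $h\epsilon^{n_{00}}$, respectively, and $N$ is the defect of $(zw)^{-1/2}$. Since $h$ is arbitrary, we regard $\eta$ as a second parameter. On compact sets with $zwP\neq0$, the function $K$ is holomorphic in $(\epsilon,\eta)$ near $0$.

Set $Z=z^a-a\eta z$ if $b=1$, and $Z=z^a$ if $b\ge2$. Define $\theta$ and $I$ by
$$
\theta=bw^{b-1}/P,\qquad w^b=\theta^2(I+Z). \tag{2.3}
$$
Then $P\,dw+\theta\,dZ=I\,d\theta+d(\theta I+2\theta Z)$. Hence $\{I,\theta\}=1$, and in these variables the Hamiltonian is $\hat K=K-\theta Z'$. It vanishes for $\epsilon=\eta=0$.

The limit trajectories are therefore the curves (2.3) with fixed $(I,\theta)$. Let $\mathcal C$ be the one with $(I,\theta)=(1,1)$. We view it as the Riemann surface of $(\sqrt z,\sqrt w)$ if $b\geq2$, and of $(\log z,\sqrt w)$ if $b=1$.

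Let $\gamma$ be a loop in $\mathcal C$ that avoids $zw=0$ and starts at a fixed base point, where $z=z_*$. Continuation of solutions along $\gamma$ gives a symplectic map $A_\gamma$ of the section $z=z_*$. It is holomorphic in $(\epsilon,\eta)$ and is the identity at $\epsilon=\eta=0$. Its formal logarithm is Hamiltonian:
$$
u\circ A_\gamma=\exp(\{\,\cdot\,,f_\gamma\})\,u,\qquad f_\gamma=\oint_\gamma\hat K\,dz+\cdots . \tag{2.4}
$$
Here $f_\gamma$ is a formal series in $(\epsilon,\eta)$ with holomorphic coefficients, and the dots denote terms at least quadratic in $\hat K$. We call such a series *constant* if it does not depend on $(I,\theta)$. The series $f_\gamma$ is defined up to a constant.

**Lemma 2.1.** *Assume that (1.1) is integrable, and let $\psi=\{f_\alpha,f_{\alpha'}\}$ for two loops $\alpha,\alpha'$. Then, identically in $(\epsilon,\eta)$:*

*(a) any two brackets $\psi$ of this kind are in involution;*

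*(b) $v_\gamma=\{\psi,f_\gamma\}$ is additive in $\gamma$;*

*(c) $v_\gamma\,dv_{\gamma'}=v_{\gamma'}\,dv_\gamma$ for all $\gamma,\gamma'$, so the ratios of the $v_\gamma$ are constant.*

*Proof.* For all $h$ in some open set, the first integral restricts to a non-constant meromorphic function on the connected manifold $\{H=h,\ P\ne0\}$. Fix such an $h$. For every small $\epsilon>0$ we obtain a non-constant meromorphic function on a fixed ball in the section, and it is invariant under the maps $A_\gamma$.

By construction, the scaled equations have the symmetry
$$
\epsilon\partial_\epsilon+\kappa_1z\partial_z+\kappa_2w\partial_w+(\kappa_0-\kappa_2)P\partial_P .
$$
Projecting it along trajectories onto the section gives
$$
E=\epsilon\partial_\epsilon+\kappa_2w\partial_w+(\kappa_0-\kappa_2)P\partial_P-\kappa_1z_*\{\,\cdot\,,K\}.
$$
This field commutes with all $A_\gamma$, and its part tangent to the section has divergence $\kappa_0$. Theorem A.1 of Appendix A now gives (a)–(c) for this $h$.

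Finally, a formal series in $(\epsilon,\eta)$ that vanishes under $\eta=h'\epsilon^{n_{00}}$ for infinitely many $h'$ is zero. ∎

## 3. Proofs of Theorems 1.1 and 1.2

The first lemma deals with $b=1$.

**Lemma 3.1.** *System (1.1) is not integrable in each of the following cases.*

*(i) A monomial $z^k$ is dominant, where $k\notin[-2,0]\cup\{\frac12,1\}$.*

*(ii) $V$ is a polynomial and $z$ is dominant. Moreover, $V$ has a monomial $z^iw^j$ with $i\ge2$, $j\ge1$, whose defect is smaller than $n_{11}/2$ and than the defects of all other non-dominant monomials of $V$.*

*(iii) $V=(\frac{\omega^2}{18}+c)zw+\lambda z+W$ with $c\lambda\neq0$, and all monomials $z^iw^j$ of $W$ satisfy $i\le i_0$ for some $i_0<1$.*

Now let $V$ be a polynomial that has a monomial with $i>j$. Consider its monomials with the least slope $(j+\frac12)/(i+\frac12)$. They lie on a ray starting at the Kepler exponent $(-\frac12,-\frac12)$. We call the farthest of them *extreme* and write it as $z^{a-1}w^{b-1}$. Then $a>b\ge1$.

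Take weights proportional to
$$
(2b-1+\tau,\ 1-2a), \tag{3.1}
$$
with a small rational $\tau>0$. On the ray the defect is proportional to $\tau(a-1-i)$. For the other monomials, including $1$ and $zw$, it has a positive limit as $\tau\to0$. So the extreme monomial is dominant, and both $n_{11}/2$ and all defects off the ray exceed $N$.

**Lemma 3.2.** *If the extreme monomial has $b\ge2$, then system (1.1) is not integrable.*

*Proof of Theorem 1.1.* For radial potentials the angular momentum is conserved. The second family is integrable by Proposition 7.1.

Conversely, let the system be integrable and let $V$ be non-radial. After a reflection, $V$ has a monomial with $i>j$. By Lemmas 3.2 and 3.1(i), the extreme monomial is $z$.

Suppose that $V$ has monomials with $i\geq2$. Their slopes exceed $\frac13$, so $3j>i-1$. Hence the maximum $\varrho$ of $(i-1)/j$ over these monomials lies in $(0,3)$. Take weights $(1,-\varrho')$ with $\varrho'$ slightly larger than $\varrho$. Then $N=(3-\varrho')/2>0$. The monomials attaining $\varrho$ have the small, distinct, positive defects $j(\varrho'-\varrho)$. All other non-dominant monomials, and $zw$, have positive defects bounded away from zero. This contradicts Lemma 3.1(ii), so $\deg_zV=1$.

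If $V$ has a monomial with $j>i$, the same argument after a reflection gives $\deg_wV=1$. Otherwise $j\le i\le1$ for every monomial. In both cases $V$ is a combination of $1,z,w,zw$ in which $z$ occurs. By Lemma 3.1(iii), the coefficient of $zw$ is $\omega^2/18$. ∎

*Proof of Theorem 1.2.* The monomials of $V$ are $z^{k'-j}w^j$, where $k'$ is one of the degrees and $j\geq0$. The monomial $z^k$ occurs because $\lambda_k\ne0$. It is dominant for the weights $(1,-1)$ in case 1 and $(-1,-2)$ in case 2. If $k\ne1$, apply Lemma 3.1(i). If $k=1$, apply Lemma 3.1(iii) with $c=-\omega^2/18$. ∎

## 4. Main lemma

In this section we prove Lemma 3.1. We have $b=1$, $|a|>1$ and
$$
\hat K=\mu_\epsilon(zD)^{-1/2}+K_1,\qquad D=I+z^a-a\eta z,\qquad w=\theta^2D . \tag{4.1}
$$
The term $K_1$ is $O(\epsilon)$ and is holomorphic in $\zeta=\log z$, also at the zeros of $D$. As the $\zeta$-plane is simply connected, all holonomy maps become trivial if $\mu_\epsilon$ is replaced by $0$.

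The curve $\mathcal C$ is the double cover $\sqrt D$ of the $\zeta$-plane, branched at $\zeta_n=(2n-1)\pi\mathrm i/a$. Let $\gamma_0$ be the cycle around the segment $[\zeta_0,\zeta_1]$. Let $\gamma_n$ be its image under $(\zeta,\sqrt D)\mapsto(\zeta+2\pi\mathrm in/a,\sqrt D)$. For $n=0,1$ choose a loop $\sigma_n$ in the homology class $\gamma_n$ if $|a|\ne2$, and in the class $\gamma_n-\gamma_{n+2}$ if $|a|=2$.

**Proposition 4.1.** *If (1.1) is integrable, then $\{f_{\sigma_0},f_{\sigma_1}\}$ is constant. Hence $A_{\sigma_0}$ and $A_{\sigma_1}$ commute.*

This is proved in Appendix B. To use it, take a function $g$ with primitive $R=\int g\,dz$, and set
$$
\varpi=z^{-1/2}D^{-3/2}dz,\qquad \Delta[g]=\oint_{\gamma_0}\varpi\oint_{\gamma_1}R\varpi-\oint_{\gamma_1}\varpi\oint_{\gamma_0}R\varpi .
$$
The choice of primitive does not affect $\Delta$. When $|a|=2$, our primitives will be rational in $z$, so the periods over $\gamma_{n+2}$ and $\gamma_n$ are opposite. Replacing $\gamma_n$ by $\sigma_n$ then only multiplies $\Delta$ by $4$.

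**Proposition 4.2.** *Consider two systems (4.1) whose terms $K_1$ differ by a non-zero multiple of $\epsilon^{N'}(\theta^lg+O(\epsilon))$, where $l\ge2$ and $g$ does not depend on $\theta$. If $\{f_{\sigma_0},f_{\sigma_1}\}$ is constant for both systems, then $\theta^{l-2}\Delta[g]$ is constant.*

*Proof.* Treat $\mu_\epsilon$ and the coefficient $\delta$ of the difference as independent variables. Each $f_{\sigma_n}$ is divisible by $\mu_\epsilon$. Its part linear in $\mu_\epsilon$ is the integral of $(zD)^{-1/2}dz$ along the solution of the system with $\mu_\epsilon=0$.

At $\epsilon=\delta=0$ this integral is $M_n(I)=\oint_{\sigma_n}(zD)^{-1/2}dz$, and $M_n'=-\frac12\oint_{\sigma_n}\varpi$. Taking $R(z_*)=0$, its derivative with respect to $\delta$ at that point is
$$
\dot M_n=\oint_{\sigma_n}\{(zD)^{-1/2},\theta^lR\}\,dz=-\frac l2\,\theta^{l-1}\oint_{\sigma_n}R\varpi .
$$
The two brackets therefore differ by
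$$
\mu_\epsilon^2\,\delta\,\big(\{M_0,\dot M_1\}+\{\dot M_0,M_1\}+O(\epsilon)\big).
$$
The leading coefficient is a non-zero multiple of $l(l-1)\theta^{l-2}\Delta[g]$. ∎

### 4.1. Case (i)

Suppose that the system is integrable, and compare it with the system for $-\omega$. The difference is $2\beta_\epsilon\theta^2D$, so $\Delta[D]$ must be independent of $I$.

At $\eta=0$, Cauchy's beta integral [13, §5.12] gives
$$
\oint_{\gamma_n}z^{s-1}D^{-1/2}dz=\pm\frac{4\mathrm i\pi^{3/2}}{a}\,\frac{e^{2\pi\mathrm ins/a}\,I^{s/a-1/2}}{\Gamma(\frac12+\frac sa)\,\Gamma(1-\frac sa)}, \tag{4.2}
$$
with a sign independent of $n$ and $s$. Write $\sim$ for equality modulo exact forms. Differentiating $z^sD^{-t}$ at $\eta=0$ gives
$$
Iz^{s-1}D^{-t-1}dz\sim\Big(1-\frac{s}{at}\Big)z^{s-1}D^{-t}dz . \tag{4.3}
$$
With $R=Iz+\frac{z^{a+1}}{a+1}-\frac{a\eta z^2}2$ we obtain, at $\eta=0$,
$$
\varpi\sim\frac{a-1}{aI}\,z^{-1/2}D^{-1/2}dz,\qquad R\varpi\sim\frac{a-2}{a+1}\,z^{1/2}D^{-1/2}dz .
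$$
Since $|a|>1$, the period (4.2) is non-zero for $s=\frac12$. For $s=\frac32$ it vanishes only if $a=\frac32$ or $a=-3$. Moreover, $e^{3\pi\mathrm i/a}\ne e^{\pi\mathrm i/a}$. Hence, for $a\notin\{2,\frac32,-3\}$, the function $\Delta[D]|_{\eta=0}$ is a non-zero multiple of $I^{2/a-2}$. This is a contradiction.

The values $a=2$ and $a=\frac32$ are excluded by hypothesis. For $a=-3$ the periods of $R\varpi$ vanish at $\eta=0$, and (4.3) gives
$$
\partial_\eta(R\varpi)\big|_{\eta=0}\sim\frac{a(2a-3)}{2(a+1)}\,z^{3/2}D^{-3/2}dz\sim-\frac{18}{I}\,z^{3/2}D^{-1/2}dz .
$$
By (4.2) with $s=\frac52$, the function $\partial_\eta\Delta[D]|_{\eta=0}$ is a non-zero multiple of $I^{-4}$. This is again a contradiction.

### 4.2. Case (ii)

Here $a=2$ and $D=z^2-2\eta z+I$. We compare the system with the one having $K_1=0$. For the latter all $f_\gamma$ depend on $I$ alone, so they are in involution. The leading term of the difference is $z^iw^j/P=\theta^{2j+1}z^iD^j$. By Proposition 4.2, integrability forces $\Delta[z^iD^j]\equiv0$. The next proposition excludes this.

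**Proposition 4.3.** *If $a=2$, $i\geq2$ and $j\geq1$, then $\Delta[z^iD^j]$ does not vanish identically in $(I,\eta)$.*

*Proof.* The forms $\varpi$ and $R\varpi$ are defined on the elliptic curve $\rho^2=zD$. They are odd in $\rho$ and have poles only at ramification points, so they have no residues. By (4.2), the periods of $dz/\rho$ over $\gamma_0,\gamma_1$ have ratio $\mathrm i$ at $\eta=0$. These cycles therefore span the rational homology of the elliptic curve. Also, $\varpi$ is not exact.

Suppose that $\Delta\equiv0$. Then, for each $(I,\eta)$ near $(1,0)$, there are a number $\chi$ and a polynomial $Q(z)$ such that
$$
(R-\chi)\varpi=d(YD^{-1/2}),\qquad Y=z^{1/2}Q .
$$
Hence
$$
z^iD^j=\big[z^{1/2}(DY'-\tfrac12D'Y)\big]' . \tag{4.4}
$$
For $Q=z^n$ the right side is $(n-\frac12)(n+2)z^{n+1}$ plus lower terms. So the coefficients of $Q$ are polynomials in $(I,\eta)$, and (4.4) holds for all $(I,\eta)$.

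Put $\eta=1$, $I=1-t$ and $x=z-1$. Then (4.4) becomes
$$
z^i(x^2-t)^j=\Psi'-t\,(z^{1/2}Y')',\qquad \Psi=z^{1/2}(x^2Y'-xY).
$$
Since $\Psi=-Y(1)(x+\frac12x^2)+O(x^3)$, the functional $u\mapsto u(1)-u'(1)$ annihilates $\Psi'$. Apply this functional and take the coefficient of $t$. With $Y_0=Y|_{t=0}$ we get
$$
\tfrac34Y_0'(1)-Y_0'''(1)=\begin{cases}1-i,&j=1,\\0,&j\ge2.\end{cases} \tag{4.5}
$$

At $t=0$ we have $\Psi=\int_1^z\xi^i(\xi-1)^{2j}d\xi$. The function $y=Y_0/x$ satisfies $y'=\Psi z^{-1/2}x^{-3}$. This derivative is holomorphic at $z=1$ and positive on $(0,1)$. As $y(0)=0$, it follows that $Y_0'(1)=y(1)>0$.

Furthermore, $Y_0'''(1)=3y''(1)$. This equals $0$ for $j\geq2$ and $\frac{3i}4-\frac12$ for $j=1$. So (4.5) gives $y(1)=0$ for $j\ge2$, and $y(1)=(2-i)/3\le0$ for $j=1$. Both contradict $y(1)>0$. ∎

### 4.3. Case (iii)

Take $\kappa_2<0$ and $\kappa_1$ large compared with $|\kappa_2|$. Then $z$ is dominant and $a=2$. Let $F$ be the function (7.1) built from the Hamiltonian $H-W$, with $\mathbf e\cdot\mathbf q=\lambda z$. By Proposition 7.1, along the flow of $H$,
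$$
\dot F=2\mathrm i\omega c\lambda\,z^2w-\sqrt2\,(F_{\tilde P}W_z+F_PW_w). \tag{4.6}
$$

Apart from a term free of momenta, $F$ is a quadratic form in $(z,P,\mu/r)$ with coefficients polynomial in $(w,\tilde P)$. Up to fixed powers of $\epsilon^{\kappa_2}$, the quantities $z$ and $P$ scale as $\epsilon^{-\kappa_1}$, the quantity $\mu/r$ as $\mu_\epsilon\epsilon^{-\kappa_1}$, and $w,\tilde P$ as $1$. Up to such powers, the second term of (4.6) is smaller than the first by the factor $\epsilon^{(1-i_0)\kappa_1}$.

So, for $\kappa_1$ large, $F\circ A_{\sigma_n}-F$ is a non-zero multiple of
$$
u_n=\int_{\sigma_n}(\theta^3z^2D+\epsilon\,\Xi)\,dz,
$$
with a factor depending only on $\epsilon$. The integral is taken along the exact solution. The function $\Xi$ is holomorphic in $\epsilon$, polynomial in $\mu_\epsilon$, and regular at $D=0$ when $\mu_\epsilon=0$. In particular, $u_n$ is divisible by $\mu_\epsilon$.

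For $K_1=0$, the variable $I$ is conserved and $d\theta=\frac12\mu_\epsilon\varpi$. Integration by parts therefore gives
$$
u_n=\mu_\epsilon\Big(-\tfrac32\theta^2\oint_{\sigma_n}R\varpi+O(\epsilon)\Big),\qquad R=\int_{z_*}^z z^2D\,dz .
$$

If the system is integrable, the two maps commute by Proposition 4.1. Then
$$
u_0\circ A_{\sigma_1}-u_0=u_1\circ A_{\sigma_0}-u_1 .
$$
Since $f_{\sigma_n}=\mu_\epsilon(M_n+O(\epsilon))$, the terms of order $\mu_\epsilon^2$ give $\Delta[z^2D]\equiv0$. This contradicts Proposition 4.3 and completes the proof of Lemma 3.1. ∎

## 5. Proof of Lemma 3.2

We use the weights (3.1) and put $Z=-I\xi$. Then $\mathcal C$ is the Fermat curve $x^{2a}=\xi$, $y^{2b}=1-\xi$. For a monomial $z^iw^j$ in (2.2), set $s=(i+1)/a$ and $t=(j+1)/b$. Its contribution to the integral in (2.4) is a non-zero multiple of
$$
I^{s+t-1}\theta^{2t-1}\oint_\gamma\Omega_{s,t},\qquad \Omega_{s,t}=\xi^{s-1}(1-\xi)^{t-1}d\xi .
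$$

For $(s,t)\in(0,1)^2$, the period of $\Omega_{s,t}$ over the Pochhammer loop is, up to a phase,
$$
(1-e^{2\pi\mathrm is})(1-e^{2\pi\mathrm it})B(s,t)\neq0,
$$
see [13, §5.12]. Distinct such pairs correspond to distinct characters of the deck group of $\mathcal C$ over the $\xi$-line. Hence these forms are linearly independent in cohomology.

Introduce
$$
X=I^{\frac1{2a}+\frac1{2b}-1}\theta^{\frac1b-1},\qquad U=I\theta/X .
$$
Then $\{U,X\}=\frac1{2b}-\frac1{2a}\ne0$. Only ratios of brackets will matter, so we rescale the bracket to make $\{U,X\}=1$.

The monomials on the ray satisfy $(i+\frac12,j+\frac12)=\varsigma\,(a-\frac12,b-\frac12)$. For the non-dominant ones $0\le\varsigma<1$, and $\varsigma=0$ is the Kepler term. The relevant contributions are as follows.

| Term | Size | Function | Form |
|---|---|---|---|
| on the ray | $\epsilon^{(1-\varsigma)N}$ | $U^\varsigma X$ | $\Omega_{s,t}$ with $(s,t)\in(0,1)^2$ |
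| energy | $\eta$ | $UX^3$ | $\Omega_{1/a,1/b}$ |
| gyroscopic | $\epsilon^{n_{11}/2}$ | $U^2X^4$ | $\Omega_{1/a,1+1/b}\sim\frac{a}{a+b}\,\Omega_{1/a,1/b}$ |

Because $b\ge2$, the pair $(1/a,1/b)$ lies in $(0,1)^2$. It does not come from the ray.

Given two terms from the first two rows, we can choose two loops with a non-singular period matrix. Suitable linear combinations $f,g$ of their Hamiltonians then separate the two terms. We divide $f$ and $g$ by powers of $\epsilon$ and put $\psi=\{f,g\}$. If the system is integrable, Lemma 2.1(c) says that
$$
\mathcal R=\{\psi,f\}/\{\psi,g\}
$$
is constant. Let $\varsigma<1$ be the largest value that occurs on the ray.

*Case 1: $\varsigma\ne0,\frac13$.* Put $\eta=\epsilon^{(1-\varsigma)N}$. Modulo $\epsilon$ we have $f=U^\varsigma X$, $g=UX^3$ and $\psi=(3\varsigma-1)U^\varsigma X^3$. So
$$
\mathcal R=\frac{2\varsigma}{3(1-\varsigma)}\,U^{\varsigma-1}X^{-2}+O(\epsilon),
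$$
which is not constant.

*Case 2: $\varsigma=\frac13$.* Put $\eta=0$, and let $\varsigma'\in[0,\frac13)$ be the next value that occurs. Terms quadratic in $\hat K$ have order at least $\frac43N$, which exceeds $(1-\varsigma')N$. Thus $f=U^\varsigma X$ and $g=U^{\varsigma'}X$ modulo $\epsilon$, and
$$
\mathcal R=\frac{1-\varsigma'}{1-\varsigma}\,U^{\varsigma-\varsigma'}+O(\epsilon).
$$
This is not constant.

*Case 3: $\varsigma=0$.* Put $\eta=\epsilon^N$. Modulo $\epsilon$ we have
$$
f=X,\qquad g=UX^3,\qquad \{\psi,f\}=0,\qquad \{\psi,g\}=3X^5 .
$$
Now replace $\omega$ by $-\omega$, keeping the same loops and linear combinations. Let $N'=n_{11}/2-N>0$. By the last row of the table, modulo $\epsilon^{N'+1}$ the series $f$ is unchanged, while $g$ changes by $\lambda\epsilon^{N'}U^2X^4$ with $\lambda\neq0$. To the same order, $\{\psi,f\}$ changes by $-2\lambda\epsilon^{N'}X^4$, and so $\mathcal R$ changes by $-\frac23\lambda\epsilon^{N'}X^{-1}$.

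Hence $\mathcal R$ cannot be constant for both signs of $\omega$. But if one of the two systems is integrable, so is the other. ∎

## 6. Applications of the integrability obstructions

The following statements are immediate from Theorem 1.1. Each holds for every fixed pair $\mu,\omega\neq0$.

### 6.1. The Hénon–Heiles potential

**Proposition 6.1.** *For $V=\frac12(Aq_1^2+Bq_2^2)+c_1q_1^2q_2+\frac13c_2q_2^3$, system (1.1) is integrable if and only if $A=B$ and $c_1=c_2=0$.*

In [1] the case $A=B$, $c_2=3c_1\neq0$ was examined only numerically. Its extreme monomial is $z^2w$, so it falls under Lemma 3.2.

### 6.2. The quartic galactic potential

**Proposition 6.2.** *For $V=\frac12(Aq_1^2+Bq_2^2)+c_1q_1^4+c_2q_1^2q_2^2+c_3q_2^4$, system (1.1) is integrable if and only if $A=B$ and $c_2=2c_1=2c_3$.*

The conditions found in [1] are $A=B$ and $c_2=c_1+c_3$. The further condition $c_1=c_3$ was suggested there on the basis of Poincaré sections.

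### 6.3. The planar hydrogen atom in external fields

**Proposition 6.3.** *For $V=\frac12\Omega^2r^2+e_1q_1$ with $e_1\ne0$, system (1.1) is integrable if and only if $\omega^2=9\Omega^2$.*

This excludes both the circularly polarised field ($\Omega=0$) and crossed static electric and magnetic fields ($\Omega=\omega$).

## 7. The exceptional potential

We derive an identity which gives the integrable case of [5] and which was also used in Section 4.3. Let
$$
V=\Big(\frac{\omega^2}{18}+c\Big)r^2+\mathbf e\cdot\mathbf q,\qquad \nu=\frac\omega3,\qquad J(x_1,x_2)=(-x_2,x_1).
$$
Define
$$
\mathbf v=\mathbf p+\nu J\mathbf q,\qquad L=J\mathbf q\cdot\mathbf p,\qquad \mathcal L=J\mathbf q\cdot\mathbf v=L+\nu r^2,
$$
$$
\ell=J\mathbf q\cdot\mathbf e,\qquad \mathbf G=\mu\,\mathbf q/r+\mathcal L\,J\mathbf v .
$$

**Proposition 7.1.** *The function*
$$
F=\mathbf e\cdot\mathbf G+\tfrac12\ell^2+4\nu HL+(8\nu^2-c)L^2 \tag{7.1}
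$$
*satisfies $\dot F=-2\omega c\,r^2\ell$. For $c=0$ it is a first integral independent of $H$.*

*Proof.* We have $H=\frac12\mathbf v\cdot\mathbf v-4\nu L-\mu/r+cr^2+\mathbf e\cdot\mathbf q$, and
$$
\dot{\mathbf q}=\mathbf v-4\nu J\mathbf q,\qquad \dot{\mathbf v}=-2\nu J\mathbf v-\mu\mathbf q/r^3-2c\,\mathbf q-\mathbf e .
$$
It follows that
$$
\dot L=-\ell,\qquad \dot{\mathcal L}=2\nu\,\mathbf q\cdot\mathbf v-\ell,\qquad \dot\ell=J\mathbf v\cdot\mathbf e+4\nu\,\mathbf e\cdot\mathbf q .
$$
Using $r^2\mathbf v=(\mathbf q\cdot\mathbf v)\mathbf q+\mathcal LJ\mathbf q$ and $(\mathbf v\cdot\mathbf v)J\mathbf q=(\mathbf q\cdot\mathbf v)J\mathbf v+\mathcal L\mathbf v$, we find
$$
\dot{\mathbf G}=\Big(2\nu\,\mathbf v\cdot\mathbf v-\frac{4\nu\mu}r-2c\mathcal L\Big)J\mathbf q-\ell J\mathbf v-\mathcal LJ\mathbf e .
$$
Therefore
$$
\mathbf e\cdot\dot{\mathbf G}=\ell\,\big[4\nu H+(16\nu^2-2c)L-6\nu cr^2-\dot\ell\,\big],
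$$
which gives the formula for $\dot F$. The parts of $H$ and $F$ of highest degree in the momenta are $\frac12\mathbf p\cdot\mathbf p$ and $2\nu(\mathbf p\cdot\mathbf p)L$. They are independent, and hence so are $H$ and $F$. ∎

## 8. Conclusions

For fixed $\mu\omega\neq0$, the only polynomial potentials that make (1.1) meromorphically integrable are the radial ones and the Raković–Chu family. For sums of homogeneous terms of rational degrees, Theorem 1.2 replaces arithmetic conditions by non-integrability, apart from extreme degrees in $[-2,0]\cup\{\frac12\}$.

Those degrees remain open. So does the case $\mu=0$, in which the holonomy maps of Section 4 are trivial. Our results concern complex meromorphic integrals and do not exclude integrals that are only real-analytic.

## Appendix A. Criterion

Let $G$ be a group of germs at $(o,0)\in\mathbb C^2\times\mathbb C$ of holomorphic families $A_\epsilon$ of symplectic maps with $A_0=\mathrm{id}$. Let $\mathcal O$ be the ring of holomorphic germs at $o$. The logarithm of the automorphism $u\mapsto u\circ A$ of $\mathcal O[[\epsilon]]$ has the form $\{\,\cdot\,,f_A\}$, where $f_A\in\epsilon\mathcal O[[\epsilon]]$ is normalised by $f_A(o)=0$.

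Two elements $A,B$ commute exactly when $\{f_A,f_B\}$ is constant. We write $(A,B)=ABA^{-1}B^{-1}$, and *order* always means order in $\epsilon$.

**Theorem A.1.** *Assume the following.*

1. *$G$ commutes with a field $E=\epsilon\partial_\epsilon+E'$, where $E'$ is holomorphic, is tangent to the planes $\epsilon=\mathrm{const}$, and has divergence $\kappa_0\in\mathbb Q$.*
2. *Each finite subset of $G$ has representatives on a ball about $o$ which, for every small $\epsilon>0$, preserve a non-constant meromorphic function $F_\epsilon$ on that ball.*

*Then the brackets $\psi=\{f_A,f_B\}$ are pairwise in involution. For each of them, the map $C\mapsto\{\psi,f_C\}$ is additive on $G$ and takes its values in one complex line.*

No regularity of $F_\epsilon$ in $\epsilon$ is assumed.

*Proof.* **Step 1: homogeneity.** By assumption 1, $Ef_A-\kappa_0f_A$ is constant. Hence $E\psi=\kappa_0\psi$ for every bracket $\psi=\{f_A,f_B\}$. This has two consequences:

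- a constant bracket of order greater than $\kappa_0$ is zero;
- a constant ratio of two brackets is a complex number.

**Step 2: a dichotomy.** Let $\phi=f_C$ with $C\neq\mathrm{id}$, and let $\mathcal Z=\{u:\{u,\phi\}=0\}$. For $u\in\mathcal Z$ we have $du=u'\,d\phi$, with $u'$ in the field of fractions. So $\mathcal Z$ is commutative, and it is the centraliser of each of its non-constant elements.

Let $\mathcal N_\phi$ be the subgroup of $G$ that preserves $\mathcal Z$. It contains every $A$ with $\{\phi\circ A,\phi\}=0$. For $A\in\mathcal N_\phi$ the logarithm also preserves $\mathcal Z$, and it acts there as $u_A\,d/d\phi$, where $u_A=\{\phi,f_A\}$. For a set $\mathcal S\subset\mathcal N_\phi$ there are two possibilities.

(α) *All $u_A$ with $A\in\mathcal S$ lie in one complex line.* Then the actions on $\mathcal Z$ commute, and $A\mapsto u_A$ is additive on $\langle\mathcal S\rangle$. The Hamiltonians of the derived subgroup lie in $\mathcal Z$, so $\langle\mathcal S\rangle$ is metabelian.

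(β) *Some $u_A,u_B$ with $A,B\in\mathcal S$ are linearly independent.* By Step 1, $u_Au_B'-u_Bu_A'\neq0$. Bracketing with $u_A\,d/d\phi$ raises the order, because $u_A'$ has positive order and $u'u_A=\{u,f_A\}$. The same holds for $B$.

By the Baker–Campbell–Hausdorff formula, $u_{(A,B)}$ is therefore non-zero and has larger order than $u_A$ and $u_B$. Applying this to $A$ and $(A,B)$, we see that the pair $(A,B)$, $(A,(A,B))$ again satisfies (β). By iteration, this pair generates a non-solvable group.

**Step 3: iterated commutators.** Let $\mathcal S\subset G$ be finite and closed under inversion. Define $\mathcal S'$ as the set of all $W(A,B)W^{-1}$, where $A,B\in\mathcal S$ and $W$ is a product of at most two elements of $\mathcal S$. Put $\mathcal S_0=\mathcal S$ and $\mathcal S_{n+1}=\mathcal S_n'$. We claim that $\mathcal S_n=\{\mathrm{id}\}$ for some $n$.

Suppose that the elements of $\mathcal S$ are $\delta$-close to the identity on a ball of radius $\rho$, with $\delta<1$. By Cauchy's estimate, the derivatives of $A-\mathrm{id}$ have norm at most $\sqrt\delta$ on the ball of radius $\rho-\sqrt\delta$. Hence $|AB-BA|\le2\delta^{3/2}$ on the ball of radius $\rho-\sqrt\delta-\delta$. It follows that the elements of $\mathcal S'$ are $8\delta^{3/2}$-close to the identity on the ball of radius $\rho-10\sqrt\delta$.

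So, for $\epsilon$ in a small disc, all $\mathcal S_n$ are defined on the ball of radius $\rho/2$ and converge uniformly to the identity.

Fix a small $\epsilon>0$. Near a regular point of $F_\epsilon$ in this ball, choose canonical coordinates $(F_\epsilon,t)$. For large $n$, the elements of $\mathcal S_n$ have there the form
$$
(F_\epsilon,t)\mapsto(F_\epsilon,\,t+\tau(F_\epsilon)).
$$
Such maps commute, so $\mathcal S_{n+1}$ is trivial at this $\epsilon$. One value of $n$ serves for uncountably many $\epsilon$. The claim follows by analyticity in $\epsilon$.

**Step 4: solvability.** Let $G_1$ be the normal subgroup of all $A$ for which $f_A$ has order greater than $\kappa_0$. The quotient $G/G_1$ is nilpotent. We show that, for $\mathcal S\subset G_1$, if $\langle\mathcal S'\rangle$ is metabelian then so is $\langle\mathcal S\rangle$.

We may assume that $\langle\mathcal S\rangle$ is non-abelian. Let $\mathcal T\subset\mathcal S'$ consist of the elements with $W$ of length at most one. If $\mathcal T$ is commutative, let $C\ne\mathrm{id}$ be a commutator of two elements of $\mathcal S$. Otherwise, let $C\neq\mathrm{id}$ be a commutator of two elements of $\mathcal T$.

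In both cases $C$ commutes with $ACA^{-1}$ for all $A\in\mathcal S$. By Step 1, $\mathcal S\subset\mathcal N_\phi$ for $\phi=f_C$. Possibility (β) cannot occur, since $(A,B)$ and $(A,(A,B))$ lie in $\langle\mathcal S'\rangle$. So $\langle\mathcal S\rangle$ is metabelian by (α).

By Step 3 and descending induction, every finitely generated subgroup of $G_1$ is metabelian. Hence $G_1$ is metabelian and $G$ is solvable.

**Step 5: conclusion.** We may assume that $G$ is non-trivial. If $G_1$ is non-trivial, take $C_0\ne\mathrm{id}$ in the last non-trivial term of its derived series, which is abelian and normal in $G$. Otherwise $G$ is nilpotent, and we take a central $C_0\neq\mathrm{id}$.

In either case $G=\mathcal N_\phi$ for $\phi=f_{C_0}$. Since $G$ is solvable, (α) holds for $\mathcal S=G$. Every bracket $\psi$ therefore lies in $\mathcal Z$, and $\{\psi,f_C\}=\psi'u_C$. This gives all the assertions. ∎

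## Appendix B. Monodromy of the limit curve

Here we prove Proposition 4.1, in the notation of Section 4.

**Ramification points.** Near a simple zero of $D$, take $y=\sqrt w$ as the time and $(z,\tilde P)$ as coordinates. Here $\tilde P=\Lambda/P$, and $\Lambda$ now denotes the numerator in (2.2). On the limit curve $\tilde P=\theta Z'\ne0$. The form
$$
P\,dw+K\,dz=\frac{2y\Lambda}{\tilde P}\,dy+(\tilde P+\beta_\epsilon y^2)\,dz
$$
is holomorphic at $y=0$. So the holonomy around a ramification point is trivial, and $A_\gamma$ depends only on the homotopy class of $\gamma$ in the complete double cover.

**Vanishing cycles.** Fix a small $\eta>0$. In the strip $|\operatorname{Im}\zeta|<\pi/|a|$, the only critical point of $Z$ is $z_c=\eta^{1/(a-1)}$. Put $I_c=-Z(z_c)$. Within the strip, $Z$ is real exactly on the positive $z$-axis and on the curve
$$
|z|^{a-1}=\frac{a\eta\sin\vartheta}{\sin a\vartheta},\qquad \vartheta=\arg z .
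$$
On the axis, $Z\geq Z(z_c)$ by convexity. On each half of the curve, $Z$ decreases from $Z(z_c)$ to $-\infty$. So for real $I>I_c$ the strip contains exactly two zeros of $D$, and they merge at $I=I_c$. At $I=1$ they are $\zeta_n-\eta e^{\zeta_n}+O(\eta^2)$ for $n=0,1$. Thus $\gamma_0$ vanishes as $I$ decreases from $1$ to $I_c$.

The other critical points with the same critical value are the translates of $\log z_c$ by $2\pi\mathrm in$, with $n$ and $an$ integers. These translations preserve $D$. So the cycles vanishing at $I_c$ are the $\gamma_n$ with $n\in a_0\mathbb Z$, where $a_0\geq2$ is the numerator of $|a|$. They are pairwise disjoint.

Let $I$ travel from $1$ towards $I_c$, go once around $I_c$, and return. We make a small detour around any other critical value, and choose the base point so that $-Z(z_*)$ is not real. By the Picard–Lefschetz theorem [14], the monodromy $T$ is the product of the Dehn twists along the vanishing cycles. On homology,
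$$
T\gamma=\gamma\pm\sum_{n\in a_0\mathbb Z}(\gamma\cdot\gamma_n)\gamma_n,\qquad (T-1)^2=0 .
$$
The intersection number $\gamma_n\cdot\gamma_{n+1}=\pm1$ does not depend on $n$. Therefore $(T-1)\gamma_1=\pm\sigma_0$.

**Proof of Proposition 4.1.** Suppose that $\psi=\{f_{\sigma_0},f_{\sigma_1}\}$ is not constant. Its centraliser is commutative, so $\{\psi,f_\alpha\}\ne0$ for $\alpha=\sigma_0$ or $\alpha=\sigma_1$. By Lemma 2.1(b) and (c),
$$
c(\gamma)=\{\psi,f_\gamma\}/\{\psi,f_\alpha\}
$$
is a homomorphism on the first homology group, and its values do not depend on $(I,\theta)$. They are Laurent series in $\epsilon$ with coefficients meromorphic in $\eta$.

Take a generic small $\eta>0$ and continue this formula, coefficient by coefficient, along the above path in $I$. The left side does not change. On the right side every loop is replaced by its image under $T$. This is up to a common conjugation, which does not affect constant ratios.

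By Lemma 2.1(a), the differential of $\{f_{T\sigma_0},f_{T\sigma_1}\}$ is proportional to $d\psi$. So
$$
c(\gamma)=c(T\gamma)/c(T\alpha).
$$
Since $(T-1)^2=0$ and $c\ne0$, we get $c(T\alpha)=1$. Hence $c\circ(T-1)=0$, and in particular $c(\sigma_0)=0$. This holds for generic $\eta>0$, and therefore identically in $\eta$.

The substitution $\zeta\to\zeta+2\pi\mathrm i/a$, $\eta\to e^{-2\pi\mathrm i/a}\eta$ preserves $D$ and takes $\gamma_n$ to $\gamma_{n+1}$. The same argument on this ray of values of $\eta$ gives $c(\sigma_1)=0$. This contradicts $c(\alpha)=1$. ∎

## References

[1] W. Szumiński and A. J. Maciejewski. Integrability of non-homogeneous Hamiltonian systems with gyroscopic coupling. *Nonlinear Dyn.* 114:435, 2026. arXiv:2603.20712.

[2] M. Przybylska and A. J. Maciejewski. Integrability of Hamiltonian systems with gyroscopic term. *Nonlinear Dyn.* 111:275–287, 2023.

[3] J. J. Morales-Ruiz, C. Simó and S. Simon. Algebraic proof of the non-integrability of Hill's problem. *Ergodic Theory Dynam. Systems* 25:1237–1256, 2005.

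[4] T. Combot, A. J. Maciejewski and M. Przybylska. Integrability of the generalised Hill problem. *Nonlinear Dyn.* 107:1989–2002, 2022.

[5] M. J. Raković and S.-I. Chu. Approximate dynamical symmetry of hydrogen atoms in circularly polarized microwave fields. *Phys. Rev. A* 50:5077, 1994.

[6] S. L. Ziglin. Branching of solutions and non-existence of first integrals in Hamiltonian mechanics. I. *Funct. Anal. Appl.* 16:181–189, 1982.

[7] V. V. Kozlov and D. V. Treshchev. Polynomial integrals of Hamiltonian systems with exponential interaction. *Math. USSR-Izv.* 34:555–574, 1990.

[8] K. Yagasaki. Non-integrability of the restricted three-body problem. *Ergodic Theory Dynam. Systems*, 2024.

[9] É. Ghys. Sur les groupes engendrés par des difféomorphismes proches de l'identité. *Bol. Soc. Brasil. Mat.* 24:137–178, 1993.

[10] F. Loray and J. C. Rebelo. Minimal, rigid foliations by curves on $\mathbb{CP}^n$. *J. Eur. Math. Soc.* 5:147–201, 2003.

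[11] J. C. Rebelo and H. Reis. Discrete orbits, recurrence and solvable subgroups of $\mathrm{Diff}(\mathbb C^2,0)$. arXiv:1406.0461.

[12] J. Ribón. Recurrent orbits of subgroups of local complex analytic diffeomorphisms. arXiv:1509.01153.

[13] F. W. J. Olver et al., editors. *NIST Handbook of Mathematical Functions*. Cambridge Univ. Press, 2010.

[14] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko. *Singularities of Differentiable Maps*, Vol. II. Birkhäuser, 1988.
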